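\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\svect}{\mathfrak{svect}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Factorizing Gel'fand--Fuks classes by deleting a vertex}
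\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every weight but one, which cohomology classes of formal Hamiltonian vector fields come from leaf classes by Kontsevich's construction. In codimension two all exotic classes do. This was known for two of them, by computer calculation. The same holds for divergence free vector fields in every dimension. The tool is \v Zivkovi\'c's operation of deleting a vertex, carried over from graphs to Lie algebra cochains. We also show that the conjecture of Kotschick and Morita on trivalent classes is true in codimensions two and four, and false in all higher codimensions.
\end{abstract}

\maketitle

\section{Introduction}

Characteristic classes of foliations come from the continuous cohomology of Lie algebras of formal vector fields. For the algebra of all vector fields this cohomology is completely known \cite{GF}. We consider two algebras for which it is not. The algebra $\ham_{2n}$ of Hamiltonian vector fields on $\R^{2n}$ governs transversely symplectic foliations. The algebra $\svect_m$ of divergence free vector fields on $\R^m$ governs foliations with a transverse volume form.

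Throughout, $H(\fa)$ is the cohomology of $\fa$ relative to its linear vector fields. It splits into parts $H^k(\fa)_w$ of degree $k$ and weight $w$ (see \ref{ss:notation}). The symplectic form $\omega$ has weight $-2$ and the Pontryagin classes have weight $0$. Classes of positive weight are called \emph{exotic}. The first one was found by Gel'fand, Kalinin and Fuks \cite{GKF} in $H^7(\ham_2)_8$, and the second by Metoki \cite{Metoki} in $H^9(\ham_2)_{14}$. Perchik's formula for the Euler characteristic \cite{Perchik} shows that there are many more.

Kontsevich \cite{K99} gave a general way to produce classes. Let $\ham_{2n}^0$ be the subalgebra of vector fields that vanish at the origin. Its cochains are spanned by graphs. Its cohomology classes are called \emph{leaf classes}, because on a foliation they live in the leafwise cohomology. Multiplication by the transverse volume gives a map
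\begin{equation}
\label{eq:K}
\wedge\,\omega^n\colon H^k\left(\ham^0_{2n}\right)_w\longrightarrow H^{k+2n}\left(\ham_{2n}\right)_{w-2n}.
\end{equation}

\smallskip
{\bf Open Problem:} Determine the image of \eqref{eq:K}. In particular, is every exotic class of $\ham_2$ the product of a leaf class and $\omega$?
\smallskip

The study of this image was begun by Kotschick and Morita. They proved that it contains the Gel'fand--Kalinin--Fuks class \cite[Theorem 2]{KM}, in analogy with the factorization of the Godbillon--Vey class. They predicted the same for the Metoki class \cite[Remark 9]{KM}, and Mikami confirmed it \cite{Mikami}. Both proofs compute the coboundary matrices in a single weight. The leaf classes for $n=1$ have been computed in weights below $20$ \cite{MNK}. We know of no earlier result on the image that covers all positive weights, even for $n=1$.

Since $\omega^{n+1}=0$, every class in the image is killed by $\omega$. Our main theorem says that outside weight $2$ there is no other obstruction.

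\begin{thm}
\label{thm:main}
Let $n\geq 1$ and $w\neq 0$.
\begin{itemize}
\item Every class in $H(\ham_{2n})_w$ is represented by a cocycle divisible by $\omega$.
\item For every $k$ there is an exact sequence
\[
H^{k-2n-2}\left(\ham^0_{2n}\right)_{w+2n+2}\xrightarrow{\wedge\omega^n}
H^{k-2}\left(\ham_{2n}\right)_{w+2}\xrightarrow{\wedge\omega}
H^{k}\left(\ham_{2n}\right)_{w}\xrightarrow{\;D\;}
H^{k-2n-1}\left(\ham^0_{2n}\right)_{w+2n+2},
\]
where $D$ is the operation of deleting a vertex.
\end{itemize}
\end{thm}

In codimension two the answer is complete.

\begin{cor}
\label{cor:plane}
\begin{itemize}\item[]
\item Every class of positive degree in $H(\ham_2)$ is $\eta\wedge\omega$ for a leaf class $\eta$.
\item For $w>0$ the map $D$ is injective on $H(\ham_2)_w$, and its image lies in the kernel of \eqref{eq:K}.
\item The relative cochain algebra of $\ham_2$ is formal, and all products of classes of positive degree vanish.
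\end{itemize}
\end{cor}

So each exotic class of $\ham_2$, of degree $k$ and weight $w$, accounts for a pair of leaf classes. They lie in $H^{k-2}(\ham_2^0)_{w+2}$ and $H^{k-3}(\ham_2^0)_{w+4}$. The pairs can be seen in the Euler characteristics listed in \cite[Remark 9]{KM}: the terms $-t^8$ and $-t^{14}$ for $\ham_2$ correspond to $-t^{10}+t^{12}$ and $-t^{16}+t^{18}$ for $\ham_2^0$.

For divergence free vector fields the factorization holds in every dimension. Let $\mu$ be the volume form, and let $\svect^0_m$ consist of the fields that vanish at the origin.

\begin{thm}
\label{thm:svect}
Let $m\geq 2$. Every class of non-zero weight in $H(\svect_m)$ is $\eta\wedge\mu$ for some $\eta\in H(\svect_m^0)$. Its product with any class of positive degree is zero.
\end{thm}

The simplest leaf classes depend only on the cubic terms of the Hamiltonians and are given by trivalent graphs. On them \eqref{eq:K} becomes
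\[
\Phi\colon \left(\Lambda^{d}\, S^3\R^{2n}\right)^{\mathfrak{sp}_{2n}}\longrightarrow H^{d+2n}\left(\ham_{2n}\right)_{d-2n}.
\]
Kotschick and Morita expected that no exotic class arises in this way, and proved it for $n=1$.

\begin{conjecture}[{\cite[Remark 5]{KM}}]
\label{conj:KM}
$\Phi=0$ for $d>2n$.
\end{conjecture}

Let $\cA_k$ be the space of trivalent graphs with $2k$ vertices modulo the AS and IHX relations. Let $\Theta_k\in\cA_k$ be the necklace with $k$ double edges, and let $p(k)$ be the number of partitions of $k$.

\begin{thm}
\label{thm:tri}
Conjecture \ref{conj:KM} holds if and only if $n\leq 2$. Moreover:
\begin{itemize}
\item For $d=2n+2$ the rank of $\Phi$ is $\dim\cA_{n+1}-p(n+1)$. For $n\geq 3$ the class $\Theta_{n+1}\wedge\omega^n\in H^{4n+2}(\ham_{2n})_2$ is non-zero.
\item For fixed $j\geq 1$ and $d=2n+2j$ the rank of $\Phi$ is $(1-o(1))\dim\cA_{n+j}$ as $n\to\infty$.
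\end{itemize}
\end{thm}

The idea behind Theorems \ref{thm:main} and \ref{thm:svect} is due to \v Zivkovi\'c \cite{Z}. His operation removes a vertex of a graph and hands its edges to the remaining vertices, with a sign given by the valence. We show that it makes sense for cochains in any fixed dimension, where graphs are no longer linearly independent. We also show that the Euler derivation puts the deleted vertex back, up to the factor $w$. The cocycle that comes back is visibly divisible by the volume form.

The two halves of the operation have classical relatives. Marking a vertex is the variation map of Gel'fand, Feigin and Fuks \cite{GFF}. Reconnecting its edges is integration by parts, and Proposition \ref{prop:R} is a form of Shapiro's lemma, cf.\ \cite{Fuks}. Theorem \ref{thm:tri} does not use $D$. It rests on invariant theory, on the relations of Le, Murakami and Ohtsuki \cite{LMO}, and on the closures of wheels studied by Sawon \cite{Sawon}, who noticed that they do not span $\cA_4$.

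Two questions remain. For $n\geq 2$ we do not determine the image of \eqref{eq:K} in weight $2$. Also, all our results concern the universal classes. We do not decide whether an exotic class can be non-zero on an actual foliation.

\subsection*{Structure of the paper}
Section \ref{s:background} fixes the complexes, and Section \ref{s:D} constructs the deletion of a vertex for cochains. Theorem \ref{thm:main} and Corollary \ref{cor:plane} are proved in Section \ref{s:ham}, Theorem \ref{thm:svect} in Section \ref{s:svect}, and Theorem \ref{thm:tri} in Section \ref{s:tri}. Appendix \ref{app:standard} contains the invariant theory, and Appendix \ref{app:technical} two calculations with trivalent graphs.

\section{Background and definitions}
\label{s:background}

\subsection{General notation}
\label{ss:notation}

The ground field is $\R$. Our graded vector spaces $M=\bigoplus_j M_j$ have finite dimensional pieces, which vanish for $j\ll 0$. We put $M^\vee=\bigoplus_j M_j^*$ and give $M_j^*$ the \emph{weight} $j$. A continuous cochain of formal vector fields depends on finitely many Taylor coefficients, so we may work with polynomial vector fields and graded duals.

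Let $\fa$ be a graded Lie algebra with $\fk=\fa_0$ semisimple, and let $M$ be a graded $\fa$-module. The relative cochain complex is
\[
C(\fa;M^\vee)=\left(\Lambda(\fa/\fk)^\vee\otimes M^\vee\right)^{\fk},
\]
with the differential
\[
(\delta\phi)(X_0,\dots,X_k)=\sum_i(-1)^iX_i\,\phi(\dots\hat X_i\dots)+\sum_{i<j}(-1)^{i+j}\phi([X_i,X_j],\dots\hat X_i\dots\hat X_j\dots).
\]
We omit $M^\vee$ for trivial coefficients. The differential preserves the weight. Each weight space is finite dimensional already before taking invariants, so taking invariants is exact. We usually omit $\wedge$, and write $a\sim b$ if $a-b$ is a coboundary.

Let $\phi\in C^k(\fa;M^\vee)$. For $u\in M^\fk$ put $(\phi\cdot u)(X_1,\dots,X_k)=\phi(X_1,\dots,X_k)(u)$. For a $\fk$-linear map $u\colon\fa/\fk\to M$ that preserves the grading put
\[
(\phi\cdot u)(X_1,\dots,X_{k+1})=\sum_i(-1)^{k+1-i}\phi(\dots\hat X_i\dots)\big(u(X_i)\big).
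\]
These are the cup products with a $0$-cochain and a $1$-cochain. They lie in $C(\fa)$ and satisfy
\begin{equation}
\label{eq:leibniz}
\delta(\phi\cdot u)=(\delta\phi)\cdot u+(-1)^k\phi\cdot\delta u.
\end{equation}

\subsection{Vector fields}
\label{ss:vf}

Let $\cO=\R[x_1,\dots,x_m]$, and let $W$ be the Lie algebra of polynomial vector fields. Its piece $W_j$ consists of the fields with homogeneous coefficients of degree $j+1$. From now on $\fg\subset W$ is either $\ham_{2n}$, with $m=2n$, or $\svect_m$. We write
\[
\fg=V\oplus\fk\oplus\fn,\qquad V=\fg_{-1}=\operatorname{span}(\partial_1,\dots,\partial_m),\qquad \fk=\fg_0,\qquad \fn=\bigoplus_{j\geq 1}\fg_j,
\]
and $\fg^0=\fk\oplus\fn$. Here $\fk$ is $\mathfrak{sp}_{2n}$, respectively $\mathfrak{sl}_m$. We have
\[
C(\fg;M^\vee)=\bigoplus_{v,q}\left(\Lambda^v\fn^\vee\otimes\Lambda^qV^*\otimes M^\vee\right)^\fk,\qquad C(\fg^0)=\left(\Lambda\fn^\vee\right)^\fk.
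\]
The $v$ arguments from $\fn$ play the role of vertices, and the $q$ arguments from $V$ that of hairs.

Since $[V,V]=0$, $[V,\fn]\subset\fk\oplus\fn$ and $[\fn,\fn]\subset\fn$, this is a double complex with $\delta=\delta'+\delta''$, where $\delta'$ raises $v$ by one and $\delta''$ raises $q$ by one. Up to sign, $\delta''$ is the differential of the abelian Lie algebra $V$ with coefficients in $\Lambda\fn^\vee\otimes M^\vee$. Here $V$ acts on $\fn=\fg/(V\oplus\fk)$ by the bracket.

Let $\mu$ be a generator of $\Lambda^mV^*$. The map $\eta\mapsto\eta\mu$ identifies $C(\fg^0)$ with the subcomplex $q=m$ of $C(\fg)$. In the Hamiltonian case we take $\mu=\omega^n$, and the induced map on cohomology is \eqref{eq:K}.

\subsection{The Poisson algebra}

In the Hamiltonian case let $\fp$ be $\cO$ with the Poisson bracket. A homogeneous polynomial $f$ lies in $\fp_{\deg f-2}$. Then $\fg=\fp/\R$, and the action of $\fg$ on $\cO$ is the adjoint action of $\fp$. In the divergence free case we grade $\cO$ by the usual degree.

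The cochain $\kappa\in C^1(\fp)$, $\kappa(f)=f(0)$, has weight $-2$. Its coboundary is the symplectic form, whose sign we fix by $\omega=\delta\kappa\in\Lambda^2V^*$. For $M=\R$ or $M=\cO$, every element of $C(\fp;M^\vee)$ is uniquely $a+b\kappa$ with $a,b\in C(\fg;M^\vee)$, and
\begin{equation}
\label{eq:cone}
\delta(a+b\kappa)=\delta a+(-1)^{|b|}b\omega+(\delta b)\kappa.
\end{equation}
In particular, a cocycle of $C(\fg)$ is exact in $C(\fp)$ if and only if its class lies in $H(\fg)\,\omega$.

\section{Deleting a vertex}
\label{s:D}

We delete a vertex in two steps. First one argument of a cochain is marked. Then the derivatives that act on it are moved to the other arguments.

\subsection{Marking a vertex}

Let $\fa$ be $\fg$ or $\fp$. Define $\var\colon C^k(\fa)\to C^{k-1}(\fa;\fa^\vee)$ by
\[
(\var c)(X_1,\dots,X_{k-1})(Y)=c(X_1,\dots,X_{k-1},Y).
\]
Let $e\colon\fa\to\fa$ be the \emph{Euler derivation}, which multiplies $\fa_j$ by $j$. It is $\fk$-linear and vanishes on $\fk$. Being a derivation, it satisfies $\delta e=0$.

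\begin{prop}
\label{prop:var}
We have $\delta\var=\var\delta$. If $c$ has weight $w$, then
\[
(\var c)\cdot e=wc.
\]
\end{prop}
\begin{proof}
Evaluate $\delta\var c$ and $\var\delta c$ on $(X_0,\dots,X_{k-1})$ and $Y$. The terms with a bracket $[X_i,X_j]$ are the same in both. In both, the remaining terms are $-\sum_i(-1)^ic(\dots\hat X_i\dots,[X_i,Y])$. This proves the first claim. For the second,
\[
\big((\var c)\cdot e\big)(X_1,\dots,X_k)=\sum_i c(X_1,\dots,e(X_i),\dots,X_k)=w\,c(X_1,\dots,X_k).\qedhere
\]
\end{proof}

\subsection{Reconnecting the edges}

Let $\varepsilon\in\cO^\vee$ be evaluation at the origin. The functionals $\varepsilon\partial^\alpha\colon f\mapsto(\partial^\alpha f)(0)$ form a basis of $\cO^\vee$. For $\beta\in\Lambda^v\fn^\vee$ put
\[
\beta^{(i)}(X_1,\dots,X_v)=\sum_s\beta(X_1,\dots,[\partial_i,X_s],\dots,X_v).
\]
These operations commute. Let $\beta^{(\alpha)}$ be the result of applying the $i$-th one $\alpha_i$ times, for all $i$. We define maps
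\[
J\colon C(\fg^0)\to C(\fg;\cO^\vee),\qquad R\colon C(\fg;\cO^\vee)\to C(\fg^0).
\]
The map $R$ is zero on the parts with $q<m$, and
\begin{equation}
\label{eq:R}
J\eta=\eta\mu\otimes\varepsilon,\qquad R(\beta\mu\otimes\varepsilon\partial^\alpha)=(-1)^{|\alpha|}\beta^{(\alpha)}.
\end{equation}

\begin{prop}
\label{prop:R}
$J$ and $R$ are maps of complexes, $RJ=\mathrm{Id}$, and $\ker R$ is acyclic. Hence $J$ is a quasi-isomorphism, and $\psi\sim JR\psi$ for every cocycle $\psi\in C(\fg;\cO^\vee)$.
\end{prop}
\begin{proof}
Clearly $RJ=\mathrm{Id}$. The differential $\delta''$ vanishes for $q=m$. The fields in $\fn$ vanish at the origin, so they annihilate $\varepsilon$. Hence $J$ commutes with $\delta$.

On the $V$-module $N=\Lambda\fn^\vee\otimes\cO^\vee$ we have
\begin{equation}
\label{eq:parts}
\partial_i\left(\beta\otimes\varepsilon\partial^\alpha\right)=-\beta\otimes\varepsilon\partial^\alpha\partial_i-\beta^{(i)}\otimes\varepsilon\partial^\alpha.
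\end{equation}
Filtering by $|\alpha|$ shows that $N$ is a free module over the polynomial ring $S(V)$, generated by $\Lambda\fn^\vee\otimes\varepsilon$. So $(N\otimes\Lambda V^*,\delta'')$ is a sum of Koszul complexes. It is exact for $q<m$, and its cohomology for $q=m$ is $N/VN\cong\Lambda\fn^\vee$. By \eqref{eq:parts}, the projection to this quotient is given by \eqref{eq:R}. In particular $R$ is $\fk$-equivariant, and all these statements remain true for the $\fk$-invariants.

Thus $\ker R$ is the sum of the parts with $q<m$ and of the image of $\delta''$ in the part $q=m$. Since $\delta'$ and $\delta''$ anti-commute, this is a double subcomplex. It is exact with respect to $\delta''$ and finite dimensional in each weight, so it is acyclic. Finally, $C(\fg;\cO^\vee)=JC(\fg^0)\oplus\ker R$ is a direct sum of complexes, so $R$ commutes with $\delta$.
\end{proof}

\subsection{The operation $D$}

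In the Hamiltonian case $\fg^\vee\subset\fp^\vee=\cO^\vee$, so we can define
\[
D:=R\circ\var\colon C^k(\fg)_w\longrightarrow C^{k-2n-1}(\fg^0)_{w+2n+2}.
\]
By the two propositions it is a map of complexes.

Let us compare it with the operation on graphs. A graph $\Gamma$ with vertices of valence at least $3$ defines a cochain in $C(\fg^0)$: put a Hamiltonian on each vertex, apply the Poisson bivector along each edge, evaluate at the origin and antisymmetrize. In $\var(\Gamma\mu)$, the terms that mark an argument of $\mu$ have $q<m$, and $R$ kills them. The term that marks a vertex $x$ contains one derivative for each edge at $x$. By \eqref{eq:R}, the map $R$ removes $x$ and attaches each of these edges to one of the other vertices, with one minus sign per edge. Tadpoles give zero, because the bivector is antisymmetric. So, up to orientation conventions,
\[
D(\Gamma\mu)=\sum_x(-1)^{\mathrm{val}(x)}\tilde D_x\Gamma,
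\]
where $\tilde D_x$ deletes $x$ and sums over the ways to reconnect its edges. This is the operation of \cite[Section 3]{Z} on the odd graph complex.

\section{Hamiltonian vector fields}
\label{s:ham}

In this section $\fg=\ham_{2n}$. The proof of Theorem \ref{thm:main} follows a cocycle $c$ of weight $w$ along the top row of the next diagram, and then applies the Euler derivation.
\[
\begin{array}{ccccc}
c&\longmapsto&\var c&\overset{\ref{lem:Jp}}{\sim}&J\eta+(J\eta')\kappa\\[3pt]
&&\big\downarrow{\scriptstyle\,\cdot e}&&\big\downarrow{\scriptstyle\,\cdot e}\\[3pt]
&&wc&\overset{\ref{prop:key}}{\sim}&-2\eta\mu\kappa
\end{array}
\]
We must pass from $\fg$ to $\fp$, because Proposition \ref{prop:R} needs all of $\cO^\vee$ and not only $\fg^\vee$. The price is the shift of weight that leaves weight $2$ uncovered.

\subsection{Cocycles of the Poisson algebra}

\begin{lemma}
\label{lem:Jp}
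The map $C(\fg^0)\oplus C(\fg^0)\to C(\fp;\cO^\vee)$, $(\eta,\eta')\mapsto J\eta+(J\eta')\kappa$, is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Since $\mu\omega=0$, it is a map of complexes by \eqref{eq:cone}. It sends the first summand to the subcomplex $C(\fg;\cO^\vee)$. On these subcomplexes, and on the quotients by them, it equals $J$. The claim follows from Proposition \ref{prop:R} and the five lemma.
\end{proof}

\begin{prop}
\label{prop:key}
For every cocycle $c\in C(\fp)_w$ there is a cocycle $\eta\in C(\fg^0)$ such that
\[
wc\sim-2\,\eta\mu\kappa\quad\text{in }C(\fp).
\]
If $c\in C(\fg)$, one can take $\eta=Dc$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:var}, $\var c$ is a cocycle. By Lemma \ref{lem:Jp} there are cocycles $\eta$ and $\eta'$ with
\[
\var c\sim J\eta+(J\eta')\kappa.
\]
If $c\in C(\fg)$, then $\var c\in C(\fg;\cO^\vee)$, and Proposition \ref{prop:R} allows us to take $\eta=Dc$ and $\eta'=0$.

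Now multiply by $e$. By \eqref{eq:leibniz} this sends coboundaries to coboundaries. The left side becomes $wc$. For the right side, note that $\varepsilon(e(f))=-2f(0)$, that is, $\varepsilon\circ e=-2\kappa$. So it becomes $-2(\eta\mu+\eta'\mu\kappa)\kappa=-2\eta\mu\kappa$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\xi\in C(\fg)_w$ be a cocycle. By Proposition \ref{prop:key} there are $a,b\in C(\fg)$ with
\begin{equation}
\label{eq:xi}
w\xi+2(D\xi)\mu\kappa=\delta(a+b\kappa).
\end{equation}
By \eqref{eq:cone} this means
\begin{equation}
\label{eq:two}
w\xi=\delta a+(-1)^{|b|}b\omega,\qquad \delta b=2(D\xi)\mu.
\end{equation}
Since $w\neq0$, the first equation proves the first claim.

\emph{Exactness at $H^k(\fg)_w$.} If $D\xi$ is exact, so is $(D\xi)\mu\kappa$, and \eqref{eq:xi} shows that $\xi$ is exact in $C(\fp)$. Conversely, let $\xi$ be exact in $C(\fp)$. Then $\var\xi\sim JD\xi$ is exact in $C(\fp;\cO^\vee)$, so $D\xi$ is exact by Lemma \ref{lem:Jp}. As noted after \eqref{eq:cone}, $\xi$ is exact in $C(\fp)$ precisely when its class lies in $H(\fg)\,\omega$.

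\emph{Exactness at $H^{k-2}(\fg)_{w+2}$.} The composite is zero, because $\mu\omega=0$. Let $\xi\in C^{k-2}(\fg)_{w+2}$ be a cocycle with $\xi\omega=\delta\zeta$. By \eqref{eq:cone},
\[
c=\xi\kappa-(-1)^k\zeta
\]
is a cocycle of $C(\fp)$ of weight $w$. Proposition \ref{prop:key} gives a cocycle $\eta\in C(\fg^0)$ and $a,b\in C(\fg)$ with $wc+2\eta\mu\kappa=\delta(a+b\kappa)$. The coefficient of $\kappa$ in this equation is $w\xi+2\eta\mu=\delta b$. Hence $\xi\sim-\frac2w\eta\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
For $n=1$ we have $\mu=\omega$, so a cocycle divisible by $\omega$ lies in the subcomplex $C(\fg^0)\mu$. This proves the first claim in non-zero weight. In weight $0$ the part $q=0$ consists of the constants. The part $q=1$ is $(\fg_1^*\otimes V^*)^\fk$, which is zero because $\fg_1\cong S^3V$. So all cochains of weight $0$ and positive degree lie in $C(\fg^0)\mu$.

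For $w>0$ it follows that $H(\fg)_{w+2}\,\omega=0$. So $D$ is injective on $H(\fg)_w$ by Theorem \ref{thm:main}. The second equation in \eqref{eq:two} shows that $(D\xi)\omega$ is exact.

Finally, choose representatives in $C(\fg^0)\mu$ for a basis of the cohomology of positive degree. The product of any two of them is zero. Together with $1$ they span a subalgebra with zero differential, whose inclusion is a quasi-isomorphism.
\end{proof}

\section{Divergence free vector fields}
\label{s:svect}

In this section $\fg=\svect_m$. There is no Hamiltonian to put on the marked vertex. Instead, the divergence produces the function to which $R$ is applied.

\begin{proof}[Proof of Theorem \ref{thm:svect}]
The sequence $0\to\fg\to W\xrightarrow{\dv}\cO\to0$ is an exact sequence of graded $\fg$-modules. It gives an exact sequence of complexes
\[
0\to C(\fg;\cO^\vee)\to C(\fg;W^\vee)\to C(\fg;\fg^\vee)\to0.
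\]
Let $\xi\in C^k(\fg)_w$ be a cocycle with $w\neq0$. Lift the cocycle $\var\xi$ to $\phi\in C^{k-1}(\fg;W^\vee)$. Then $\delta\phi=\psi\circ\dv$ for a cocycle $\psi\in C^k(\fg;\cO^\vee)$.

The Euler field $E=\sum_ix_i\partial_i\in W$ is $\fk$-invariant. It satisfies $\dv E=m$ and $(\delta E)(X)=[X,E]=-e(X)$. Since $e$ takes values in $\fg$, Proposition \ref{prop:var} gives $\phi\cdot\delta E=-(\var\xi)\cdot e=-w\xi$. So by \eqref{eq:leibniz},
\[
\delta(\phi\cdot E)=m\,\psi\cdot1+(-1)^kw\xi.
\]
The function $1$ is $\fg$-invariant, so Proposition \ref{prop:R} gives $\psi\cdot 1\sim(JR\psi)\cdot1=(R\psi)\mu$. Therefore
\[
\xi\sim(-1)^{k+1}\frac mw\,(R\psi)\,\mu,
\]
which is the first claim.

A cochain of weight $0$ and positive degree has $q\geq1$ in every term. By the first claim, every class of non-zero weight also has a representative with $q\geq 1$. The product of such a cochain with $\mu$ is zero, and the second claim follows.
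\end{proof}

\section{Trivalent graphs}
\label{s:tri}

In this section $\fg=\ham_{2n}$ again. The source of $\Phi$ vanishes for odd $d$, because $-1$ belongs to the symplectic group. So let $d=2k>0$.

\subsection{The image of $\Phi$}

A \emph{diagram} is a graph, possibly disconnected, whose vertices are trivalent and carry a cyclic order of their half-edges. It may have legs, each attached to a vertex. Diagrams without legs, modulo AS and IHX, form the algebra $\cA=\bigoplus_k\cA_k$. It is the polynomial algebra on the spaces $\cA_k^c$ of connected graphs. We use the known values
\begin{equation}
\label{eq:dims}
\dim\cA^c_k=1,1,1,2,2\qquad\text{for }k=1,\dots,5,
\end{equation}
see the first row of \cite[Table 2]{W}, where the loop order is $k+1$.

The \emph{wheel} $w_i$ is a planar cycle of $i$ vertices with one leg on each. The necklace $\Theta_k$ consists of $k$ copies of $w_2$ joined in a circle. The \emph{closure} $\cl B\in\cA$ of a diagram $B$ is the sum over all ways to join its legs in pairs. Let $I_k\subset\cA_k$ be spanned by the closures of the diagrams with $2k$ vertices and $2n+2$ legs. These are the relations called $P_{n+1}$ in \cite{LMO}. The sum $I=\bigoplus_kI_k$ is an ideal. It also contains the closures of diagrams with more than $2n+2$ legs, as one sees by first choosing the partner of one leg.

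\begin{prop}
\label{prop:top}
The image of $\Phi$ for $d=2k$ is all of $H^{2n+2k}(\fg)_{2k-2n}$, and it is isomorphic to $\cA_k/I_k$.
\end{prop}
\begin{proof}
Every argument from $\fn$ has weight at least $1$. So a cochain of weight $2k-2n$ has $v\leq 2k-2n+q$, and its degree is at most $2k-2n+2q$. If the degree is at least $2n+2k-1$, then $q=2n$. In these degrees the complex therefore equals $C(\fg^0)_{2k}\,\mu$, and
\[
H^{2n+2k}(\fg)_{2k-2n}\cong H^{2k}(\fg^0)_{2k}.
\]
The top part $C^{2k}(\fg^0)_{2k}=(\Lambda^{2k}\fg_1^*)^\fk$ is the source of $\Phi$. Lemma \ref{lem:weyl} finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:shape}
Let $B$ have $2n+2$ legs and $2n+2j$ vertices, and let $\cl B\neq0$. Then $j\geq1$, and $B$ is the union of wheels $w_i$ with $i$ even and of a trivalent graph with $2j-2$ vertices that has some legs attached to its edges.
\end{lemma}
\begin{proof}
Exchanging two legs on the same vertex changes the sign of $B$ and only permutes the legs. The same is true of the reflection of an odd wheel. In both cases $\cl B=0$. So $2n+2$ vertices carry one leg each, the other $2j-2$ carry none, and no component is an odd wheel.
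\end{proof}

\subsection{Codimension at least six}

\begin{prop}
\label{prop:first}
We have $\dim I_{n+1}=p(n+1)$. If $n\geq3$, then $\Theta_{n+1}\notin I_{n+1}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:shape}, $I_{n+1}$ is spanned by the closures $\cl{w_{2\lambda_1}\cdots w_{2\lambda_r}}$ for the partitions $\lambda$ of $n+1$. Such a closure equals $\prod_i\cl{w_{2\lambda_i}}$ plus graphs with fewer than $r$ components. By Lemma \ref{lem:wheels} each $\cl{w_{2k}}\in\cA_k^c$ is non-zero, so these leading monomials are linearly independent. This gives the dimension. It also shows that every element of $I_{n+1}\cap\cA^c_{n+1}$ is a multiple of $\cl{w_{2n+2}}$. By Lemma \ref{lem:wheels}, $\Theta_{n+1}$ is not such a multiple when $n\geq3$.
\end{proof}

\begin{prop}
\label{prop:asym}
For fixed $j\geq1$ we have $\dim I_{n+j}/\dim\cA_{n+j}\to0$ as $n\to\infty$.
\end{prop}
\begin{proof}
Up to sign, a diagram as in Lemma \ref{lem:shape} is determined by a trivalent graph with $2j-2$ vertices, the numbers of legs on its $3j-3$ edges, and a partition of a number at most $n+1$ that is fixed by these data. Hence
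\[
\dim I_{n+j}\leq c_j\,(2n+3)^{3j-3}\,p(n+1)
\]
for a constant $c_j$. By the Hardy--Ramanujan formula, $\log p(k)=(1+o(1))\pi\sqrt{2k/3}$. By Lemma \ref{lem:growth}, $\log\dim\cA_k\geq(\sqrt2+o(1))\pi\sqrt{2k/3}$. The claim follows.
\end{proof}

\begin{rem}
Lemma \ref{lem:shape} also gives $I_k=0$ for $k\leq n$, and Lemma \ref{lem:wheels} gives $\dim\cA_k>p(k)$ for $k\geq4$. Only $p(k)$ monomials in $\omega$ and the Pontryagin classes have degree $2n+2k$ and weight $2k-2n$. So for $n\geq4$ these monomials do not span the cohomology of non-positive weight. This differs from the formula quoted from \cite{GKF} in \cite[Section 1]{KM}, and from the first claim of \cite[Theorem 4]{KM}, which relies on it. We use neither statement.
\end{rem}

\subsection{Codimension two and four}

\begin{prop}
\label{prop:low}
If $n\leq2$, then $I_k=\cA_k$ for all $k>n$.
\end{prop}
\begin{proof}
By \eqref{eq:dims} we have $\dim\cA_k=p(k)$ for $k\leq3$. So $I_{n+1}=\cA_{n+1}$ by Proposition \ref{prop:first}. For $n=1$ there is nothing more to prove, since $\dim\fg_1=4$. Let $n=2$.

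Inserting $w_2$ into an edge of a connected graph gives a well-defined map $\cA^c_k\to\cA^c_{k+1}$, which does not depend on the edge \cite{Vogel}. For a diagram $B$, let $\tau B$ be the sum of the insertions of $w_2$ into all half-edges at its vertices. Then $\tau$ is a derivation of $\cA$ with $\tau\Theta_k=6k\,\Theta_{k+1}$. Since $\tau\cl B=\cl{\tau B}$, it preserves $I$.

Let $k=4$ or $5$. By \eqref{eq:dims} and Lemma \ref{lem:wheels}, the space $\cA_k^c$ has the basis $\Theta_k$, $\cl{w_{2k}}$. The first element is a non-zero multiple of $\tau^{k-3}\Theta_3$, and the second is the closure of a diagram with more than $6$ legs. So $\cA^c_k\subset I$.

The disconnected part of $\cA_4$ is spanned by $\Theta_1\cA_3\subset I$ and by $\Theta_2^2$. The latter lies in $I$ because
\[
6\,\Theta_2^2=\tau(\Theta_1\Theta_2)-12\,\Theta_1\Theta_3.
\]
Hence $I_4=\cA_4$. The disconnected part of $\cA_5$ is $\cA_1\cA_4+\cA_2\cA_3\subset I$. Hence $I_5=\cA_5$.

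Finally, the cochain $\Theta_1$ is a non-zero multiple of the symplectic form induced on the $20$-dimensional space $\fg_1\cong S^3V$. By the Lefschetz decomposition of an exterior algebra, multiplication by it maps $\Lambda^{2k-2}\fg_1^*$ onto $\Lambda^{2k}\fg_1^*$ for $k\geq6$. The same holds for the $\fk$-invariants. By Lemma \ref{lem:weyl}, $\cA_k/I_k=\Theta_1(\cA_{k-1}/I_{k-1})$ for $k\geq6$, and this is zero by induction.
\end{proof}

Propositions \ref{prop:top}, \ref{prop:first}, \ref{prop:asym} and \ref{prop:low} together prove Theorem \ref{thm:tri}.

\appendix

\section{Invariant theory}
\label{app:standard}

The following lemma is Kontsevich's correspondence between graphs and cochains \cite{K93,K99}, with the dimension kept fixed.

\begin{lemma}
\label{lem:weyl}
Contraction along the edges defines an isomorphism of algebras
\[
\cA/I\cong\bigoplus_kH^{2k}\left(\ham^0_{2n}\right)_{2k}.
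\]
\end{lemma}
\begin{proof}
Give $V$ odd parity. Then the symplectic form is graded symmetric. The tautological element of $\fg_1^*\otimes\fg_1$ becomes a graded antisymmetric $3$-tensor on $V$ with coefficients in $\Lambda\fg_1^*$. Put a copy of it on each vertex of a trivalent graph and contract along the edges. This assignment is multiplicative and respects AS.

We use the two fundamental theorems for the symplectic group \cite[Section 6]{DCP}. The invariants in $V^{\otimes6k}$ are spanned by the products of pairings indexed by the perfect matchings of the $6k$ factors. The linear relations among them are spanned by Pfaffians: fix a matching of all but $2n+2$ factors, and sum over all matchings of the remaining ones. Because $V$ is odd, this sum carries no signs.

Group the factors into $2k$ triples, and take coinvariants under $S_3^{2k}\rtimes S_{2k}$ with the signs prescribed by AS. This is an exact operation. It shows that $(\Lambda^{2k}\fg_1^*)^\fk$ is the span of trivalent graphs modulo AS and modulo the closures of diagrams with $2n+2$ legs.

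In the same way, $C^{2k-1}(\fg^0)_{2k}=(\Lambda^{2k-2}\fg_1^*\otimes\fg_2^*)^\fk$ is spanned by the graphs with one $4$-valent vertex and all other vertices trivalent. The differential splits that vertex in the three possible ways \cite{K93}. So the coboundaries are spanned by the IHX relations.
\end{proof}

\section{Technical results}
\label{app:technical}

\begin{lemma}
\label{lem:wheels}
The elements $\Theta_k$ and $\cl{w_{2k}}$ of $\cA_k^c$ are non-zero for all $k\geq1$. They are linearly independent for $k\geq4$.
\end{lemma}
\begin{proof}
We use the weight system of $\mathfrak{sl}_N$ with its Killing form \cite{BN}. It is a linear functional on $\cA$, and it evaluates $w_{2k}$ to the polynomial $\tr(\ad x)^{2k}$. In particular, $w_2$ gives the Killing form itself, so $\Theta_k$ gives $N^2-1$. By Wick's formula, $\cl{w_{2k}}$ gives the expectation of $\tr(\ad x)^{2k}$, where $x$ is a traceless Hermitian matrix that is standard Gaussian for the Killing form. This expectation is positive, which proves the first claim. Let $r_k(N)$ be its quotient by $N^2-1$. For the second claim it is enough to show that $r_k(N)$ depends on $N$.

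For $N=2$ we have $\tr(\ad x)^{2k}=2(|x|^2/2)^k$, and the expectation of $|x|^{2k}$ in dimension $3$ is $(2k+1)!!$. So
\[
2^kr_k(2)=\tfrac23(2k+1)!!.
\]
For large $N$ we use $\tr(\ad x)^{2k}=\sum_i(-1)^i\binom{2k}{i}\tr(x^i)\tr(x^{2k-i})$. By Wigner's theorem \cite[Chapter 2]{AGZ}, $\frac1N\tr x^{2i}$ tends in $L^2$ to $2^{-i}C_i$, where $C_i$ is the Catalan number, and the odd moments tend to $0$. By Vandermonde's identity,
\[
\lim_{N\to\infty}2^kr_k(N)=\sum_i\binom{2k}{2i}C_iC_{k-i}=\frac{(2k)!}{(k+1)!^2}\binom{2k+2}{k}=C_kC_{k+1}.
\]
Both $\frac23(2k+1)!!$ and $C_kC_{k+1}$ equal $70$ for $k=3$. When $k$ increases to $k+1$, the first is multiplied by $2k+3$, and the second by
\[
(2k+3)\,\frac{4(2k+1)}{(k+2)(k+3)}.
\]
The fraction is less than $1$ for $k\geq3$. So the two numbers differ for all $k\geq4$.
\end{proof}

\begin{lemma}
\label{lem:growth}
For $l=\lfloor k/2\rfloor$ we have $\dim\cA_k\geq p(l)^2/(l+1)^3$.
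\end{lemma}
\begin{proof}
By Lemma \ref{lem:wheels}, the elements $\Theta_i$ for $i\geq1$ and $\cl{w_{2i}}$ for $i\geq4$ are algebraically independent. So $\dim\cA_k\geq p(k-r)\,p'(r)$ for every $r\leq k$, where $p'(r)$ counts the partitions of $r$ into parts of size at least $4$. Sort the partitions of $l$ by their numbers of parts equal to $1$, $2$ and $3$. There are at most $(l+1)^3$ possibilities, so $p'(r)\geq p(l)/(l+1)^3$ for some $r\leq l$. For this $r$ we also have $p(k-r)\geq p(l)$.
\end{proof}

\end{document}
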